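\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\SSp}{{\rm SS}}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\bsn}
\begin{document}
\title[Hodge and Ext filtrations]{Coincidence of the Hodge and Ext filtrations on local cohomology}
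\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B15, 32S35}
\begin{abstract}
The local cohomology modules of a smooth complex variety along a subvariety $X$ carry a Hodge filtration and an Ext filtration. For local complete intersections, Musta\c t\u a and Popa showed that the two coincide only if $X$ is smooth, and that otherwise they agree at most up to level $(\dim X-1)/2$. We determine when they coincide without the complete intersection hypothesis: this happens exactly when the complex links of all the non-open strata of $X$ are rationally acyclic. The proof uses the fact that a differential operator acts on the Ext filtration with order one less than expected if its symbol vanishes on the conormal variety. The condition is satisfied by many singular varieties, such as the symmetric powers of odd-dimensional manifolds and the total spaces of rational homology disk smoothings. Using a Koszul complex, we also show that the two filtrations agree exactly up to level $r$ for the quotient singularity $\frac1r(1,1,1,-1)$. So the level of agreement is not bounded in terms of the dimension even when it is finite.
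\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $Y$ be a smooth connected complex algebraic variety of dimension $n$, and $X\subset Y$ a reduced closed subvariety of pure dimension $d<n$ with ideal sheaf $\I$. Set $c:=n-d$. The local cohomology sheaves
$$M^q:=\Hc^q_X\OO_Y\quad(q\in\Z)$$
are left $\D_Y$-modules underlying mixed Hodge modules, so they have a {\it Hodge filtration} $F$, see \cite{Sa2}, \cite{MP}. They also have a purely algebraic filtration, the {\it Ext filtration} of \cite{MP}:
$$E_kM^q:={\rm Im}\bigl({\mathcal E}xt^q_{\OO_Y}(\OO_Y/\I^{k+1},\OO_Y)\to M^q\bigr)\quad(k\ges0).
\leqno(1)$$
For a hypersurface this is the filtration by pole order. Replacing $\I^{k+1}$ with the symbolic power $\I^{(k+1)}$, we get the {\it symbolic} Ext filtration $E_{(k)}M^q\subset E_kM^q$. We index $F$ as in \cite{MP}, so that $F=E$ if $X$ is smooth. Put
$$p(X):=\sup\bigl\{p\ges-1\,\big|\,F_kM^q=E_kM^q\ \hbox{for all $q$ and all $k\in[0,p]$}\bigr\}.
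\leqno(2)$$
\sk
If $X$ is a local complete intersection, Musta\c t\u a and Popa \cite{MP} proved that $p(X)\ges p$ is equivalent to the higher $p$-Du~Bois condition (see the references there for the earlier case of hypersurfaces). They proved moreover that
$$p(X)\les\tfrac{1}{2}(d-1)\quad\hbox{unless $X$ is smooth}.
\leqno(3)$$
In particular, the equality $F=E$ characterizes smoothness among local complete intersections. For general $X$ they proposed the difference between $F$ and $E$ as a measure of the singularities, and asked whether $F_k\subset E_k$. This has been answered recently by Chen, Dirks and Olano \cite{CDO}, who showed that $F_k\subset E_{(k)}$. Kim, Perlman and Raychaudhury \cite{KPR} found that $p(X)=1$ for singular generic determinantal varieties. These results leave the problem of deciding for which $X$ the two filtrations coincide, and whether anything like (3) holds in general. We solve both parts of this problem.
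\sk
Let $T^*_XY\subset T^*Y$ be the closure of the conormal bundle of the smooth part of $X$. Choose a Whitney stratification of $X$ with connected strata. The {\it complex link} of a stratum $S$ of dimension $d_S$ is
$$\Lc_S:=X\cap N\cap B_\varepsilon\cap\ell^{-1}(\delta)\quad(0<|\delta|\ll\varepsilon\ll1).
\leqno(4)$$
Here $N\subset Y$ is a transversal slice to $S$ at a point $x$, $B_\varepsilon$ is the $\varepsilon$-ball around $x$, and $\ell$ is a general linear form in local coordinates centered at $x$, see \cite{GM}. Our main result is the following.
\msn
{\bf Theorem~1.} {\it For each $q\in\Z$, the following conditions are equivalent\,$:$
\skn
{\rm(a)} $F_kM^q=E_{(k)}M^q=E_kM^q$ for all $k\ges0$.
\skn
{\rm(b)} $E$ is a good filtration of the $\D_Y$-module $M^q$.
\skn
{\rm(c)} There is $a\in\Z$ such that $E_{(k)}M^q\subset F_{k+a}M^q$ for infinitely many $k\ges 0$.
\skn
{\rm(d)} The characteristic variety $\Ch(M^q)$ is contained in $T^*_XY$.
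\skn
{\rm(e)} $\Ht^{\,n-q-d_S-1}(\Lc_S,\Q)=0$ for every stratum $S$ with $d_S<d$.
\skn
For $q\ne c$, they hold only if $M^q=0$.}
\ms
When these conditions fail, the two filtrations grow apart at a linear rate, see Proposition~2.1. Hodge theory enters the proof through the Cohen-Macaulay property of $\Gr^FM^q$. The inclusion proved in \cite{CDO} is not used. Considering all $q$ together, we get the following.
\msn
{\bf Corollary~1.} {\it We have $p(X)=\infty$ if and only if $\Lc_S$ is $\Q$-acyclic for every stratum $S$ with $d_S<d$. In this case $X$ is a $\Q$-homology manifold, and it has rational singularities if it is Cohen-Macaulay.}
\ms
The condition $p(X)=\infty$ therefore depends only on the analytic germs of $X$, and not on the embedding. It does not imply smoothness, as the next theorem shows. A one-parameter smoothing of a normal surface singularity is called a {\it rational homology disk smoothing} if its Milnor fiber is $\Q$-acyclic, see \cite{Wa}.
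\msn
{\bf Theorem~2.} (i) {\it Let $V$ be a smooth connected quasi-projective variety of positive dimension, and $m\ges2$. Then $p(\Sym^mV)=\infty$ if and only if $\dim V$ is odd.}
\skn
(ii) {\it In every odd dimension $d\ges3$ there are infinitely many isolated cyclic quotient singularities with $p(X)=\infty$. In even dimension no isolated quotient singularity has this property.}
\skn
(iii) {\it A normal variety with $p(X)=\infty$ is smooth in codimension $2$. A normal Cohen-Macaulay threefold has $p(X)=\infty$ if and only if its germ at each singular point is the total space of a rational homology disk smoothing. Such a threefold is Gorenstein only if it is smooth.}
\ms
The simplest normal example is $\C^3/\{\pm1\}\subset\C^6$, the cone over the Veronese surface. One might still expect a bound like (3) for those $X$ with $p(X)$ finite. There is no such bound, even for isolated cyclic quotient singularities of dimension 4.
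\msn
{\bf Theorem~3.} {\it For $r\ges2$, let $X_r=\C^4/\mu_r$, where $\mu_r$ acts with weights $(1,1,1,-1)$. Embed $X_r$ in an affine space by the minimal monomial generators of its coordinate ring. Then $p(X_r)=r$.}
\ms
Section~1 collects the facts we need about $F$ and $\Ch(M^q)$, and describes the action of differential operators on $E$. Section~2 contains the proofs of Theorem~1 and Corollary~1. In Section~3 we deduce Theorem~2, and prove Theorem~3 by a calculation with a Koszul complex.
\msn
{\bf Convention.} Varieties need not be irreducible. Constructible sheaves and Milnor fibers are taken in the classical topology. A space is $\Q$-acyclic if all of its reduced rational cohomology groups vanish.

\sect{1. Filtrations on local cohomology and characteristic varieties}
This section recalls the standard results used later, and proves the key estimate on the Ext filtration.
\msn
{\bf 1.1.~Hodge filtration.} We use two properties of the good filtration $F$ on $M^q$. The first is its description near the smooth points of $X$, see \cite{MP}. On $Y\setminus\Sing\,X$ we have $M^q=0$ for $q\ne c$, and
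$$F_kM^c=\{u\in M^c\mid\I^{k+1}u=0\}\quad(k\ges0).
\leqno(1.1.1)$$
The second is Saito's theorem that
$$\hbox{$\Gr^FM^q$ is zero or a Cohen-Macaulay module of dimension $n$ on $T^*Y$.}
\leqno(1.1.2)$$
This is \cite[Lem.\,5.1.13]{Sa1} for pure Hodge modules. The mixed case follows using the weight filtration, since $\Gr^F$ is exact on mixed Hodge modules. The support of $\Gr^FM^q$ is $\Ch(M^q)$ by definition.
\msn
{\bf 1.2.~Characteristic varieties and complex links.} Under the Riemann-Hilbert correspondence, $M^q$ corresponds to the Verdier dual of the perverse sheaf ${}^p\Hc^{n-q}(\C_X)$. So $\Ch(M^q)$ is the micro-support of this perverse sheaf, and
$$\textstyle\bigcup_q\Ch(M^q)=\SSp(\Q_X),
\leqno(1.2.1)$$
see \cite[Ch.\,10--11]{KS}. Each irreducible component of $\Ch(M^q)$ is the closure of the conormal bundle $T^*_SY$ of a stratum.
\sk
The normal Morse data along $S$, shifted by $-d_S$, form a $t$-exact functor for the perverse $t$-structure. For a perverse sheaf, the dimension of the resulting vector space is the multiplicity of $T^*_SY$ in the characteristic cycle, see \cite{GM}, \cite{Gi}, \cite[\S10.3]{KS}. For the constant sheaf the normal Morse data are the cohomology of the pair $(X\cap N\cap B_\varepsilon,\Lc_S)$, whose first member is contractible. Hence
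$$T^*_SY\subset\Ch(M^q)\iff\Ht^{\,n-q-d_S-1}(\Lc_S,\Q)\ne0.
\leqno(1.2.2)$$
\msn
{\bf 1.3.~Ext filtrations.} We have $M^q=0$ for $q<c$. Therefore ${\mathcal E}xt^c({\mathcal N},\OO_Y)={\mathcal H}om({\mathcal N},M^c)$ for any coherent sheaf $\mathcal N$ supported in $X$, and
$$E_kM^c=\{u\mid\I^{k+1}u=0\},\qquad E_{(k)}M^c=\{u\mid\I^{(k+1)}u=0\}.
\leqno(1.3.1)$$
For every $q$, the sheaves $E_kM^q$ and $E_{(k)}M^q$ are coherent over $\OO_Y$. Both filtrations are exhaustive, since $\I^{(ck)}\subset\I^k$ by \cite{ELS}.
\sk
Assume that $Y$ is affine and has \'etale coordinates. Let $A,I,D$ be the global sections of $\OO_Y,\I,\D_Y$. Choose an injective resolution $A\to J^\bullet$ by left $D$-modules. As $D$ is flat over $A$, this is also an injective resolution by $A$-modules. The $D$-module $M^q$ is the $q$th cohomology of the $I$-power torsion part of $J^\bullet$, and
$$\hbox{$E_kM^q$ consists of the classes of the cocycles killed by $I^{k+1}$.}
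\leqno(1.3.2)$$
The same holds for $E_{(k)}M^q$ with $I^{(k+1)}$. (A filtered complex recording the Ext sheaves is also used in \cite{CDO}.)
\msn
{\bf Proposition~1.3.} {\it Let $Q\in D$ have order at most $e$, where $e\ges1$. Then $Q\,E_kM^q\subset E_{k+e}M^q$. If the symbol of $Q$ of degree $e$ vanishes on $T^*_XY$, then
$$Q\,E_kM^q\subset E_{k+e-1}M^q\quad(k\ges0).
\leqno(1.3.3)$$
Both assertions also hold for the symbolic Ext filtration.}
\msn
{\it Proof.} For $g\in A$, set ${\rm ad}_g(Q):=gQ-Qg$. For $g_1,\dots,g_m\in I$ we have
$$g_1\cdots g_m\,Q=\sum_{T\subset\{1,\dots,m\}}Q_T\prod_{i\notin T}g_i,\quad\hbox{where}\quad Q_T:=\Bigl(\prod_{i\in T}{\rm ad}_{g_i}\Bigr)(Q).
\leqno(1.3.4)$$
Since $Q_T=0$ for $|T|>e$, this gives $I^{k+e+1}Q\subset DI^{k+1}$.
\sk
If $|T|=e$, then $Q_T$ is a function. Up to a constant, it is the polarization of the symbol of $Q$ evaluated at the $\ddd g_i$ ($i\in T$). At a smooth point of $X$ these covectors lie in the conormal space. If the symbol vanishes on $T^*_XY$, it follows that $Q_T$ vanishes on the smooth part of $X$, so $Q_T\in I$ because $X$ is reduced. Taking $m=k+e$ in (1.3.4), we then get
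$$I^{k+e}Q\subset DI^{k+1}.
\leqno(1.3.5)$$
The assertions about $E_k$ follow from these two inclusions and (1.3.2).
\sk
For an ideal $\mathfrak a\subset A$, an operator $\sum_\nu\dd^\nu h_\nu$ belongs to $D\mathfrak a$ if and only if all the $h_\nu$ belong to $\mathfrak a$. Membership in $DI^{(k+1)}$ can thus be tested at the generic points of $X$, where symbolic and ordinary powers agree. So the two inclusions also hold for symbolic powers. This proves Proposition~1.3.

\sect{2. Proofs of Theorem~1 and Corollary~1}
Here we show that the Ext filtration outgrows $F$ along any extra component of the characteristic variety, and that $F$ is determined by the smooth locus if there is no such component.
\msn
{\bf 2.1.~Proof of the implication} (c) $\Rightarrow$ (d). This is a consequence of the following more precise assertion.
\msn
{\bf Proposition~2.1.} {\it Assume $\Ch(M^q)\not\subset T^*_XY$. Then there are an integer $e\ges2$ and a constant $C$ such that, for $k\gg0$,}
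$$E_{(k)}M^q\not\subset F_jM^q\quad\hbox{\it whenever}\quad j\les\tfrac{e}{e-1}\,k-C.
\leqno(2.1.1)$$
\msn
{\it Proof.} We may assume that $Y$ is as in 1.3. There is a function $P$ on $T^*Y$, homogeneous of some degree $e$ along the fibers, which vanishes on $T^*_XY$ but not identically on $\Ch(M^q)$. We have $e\ges1$, since $\Ch(M^q)$ lies over $X$. Let $Q\in D$ be an operator of order $e$ with symbol $P$.
\sk
The module $\Gr^FM^q$ is finitely generated, and $P$ does not act nilpotently on it. So there are $a\in\Z$ and $u\in F_aM^q$ whose class in $\Gr^F_aM^q$ is killed by no power of $P$. Choose $b\ges 0$ with $u\in E_{(b)}M^q$. By Proposition~1.3,
$$Q^iu\in E_{(b+i(e-1))}M^q,\qquad Q^iu\notin F_{a+ie-1}M^q\qquad(i\ges0).
\leqno(2.1.2)$$
The coherent module $E_{(b)}M^q$ is contained in some $F_jM^q$, so (2.1.2) excludes $e=1$. We now obtain (2.1.1) by taking $i=\lfloor(k-b)/(e-1)\rfloor$.
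\msn
{\bf 2.2.~Proof of the implication} (d) $\Rightarrow$ (a). The part of $T^*_XY$ lying over $\Sing\,X$ has dimension less than $n$. By (1.1.2), every nonzero submodule of $\Gr^FM^q$ has support of dimension $n$. So (d) implies that $\Gr^FM^q$ has no nonzero local section supported in $\Sing\,X$. Since $F$ is exhaustive and bounded below, we get
$$\Hc^0_{\Sing\,X}(M^q)=0,\qquad\Hc^0_{\Sing\,X}(M^q/F_kM^q)=0\quad(k\in\Z).
\leqno(2.2.1)$$
If $q\ne c$, then $M^q$ is supported in $\Sing\,X$, and therefore vanishes.
\sk
Let $q=c$. By (1.1.1) and (1.3.1), the image of $E_kM^c$ in $M^c/F_kM^c$ is supported in $\Sing\,X$, and so is the subsheaf $\I^{(k+1)}F_kM^c$ of $M^c$. Both vanish by (2.2.1). Hence
$$E_kM^c\subset F_kM^c\subset E_{(k)}M^c\subset E_kM^c,$$
which is (a).
\msn
{\bf 2.3.~The remaining implications.} We have (a) $\Rightarrow$ (b) because $F$ is good. Any two good filtrations contain each other up to a fixed shift, which gives (b) $\Rightarrow$ (c). Finally, $T^*_SY$ is contained in $T^*_XY$ if and only if $d_S=d$. So (d) $\Leftrightarrow$ (e) follows from (1.2.2). The last assertion of Theorem~1 was shown in 2.2, and the proof is complete.
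\msn
{\bf Remark~2.3.} Assume that $\Gr^FM^q$ is generated in degrees $\les a$, and that $T^*_XY$ is locally the zero set of homogeneous functions of degrees $\les e$, with $e\ges1$. If $F_kM^q=E_kM^q$ for $k\les a+e-1$, then (1.3.3) shows that those of these functions which have positive degree kill $\Gr^FM^q$. So (d) holds, and $F=E$ on $M^q$. Theorem~3 shows that $a+e-1$ cannot be replaced with a function of $d$.
\msn
{\bf 2.4.~Proof of Corollary~1.} If $p(X)=\infty$, then (b) holds for every $q$. The first assertion thus follows from Theorem~1.
\sk
Assume $p(X)=\infty$. Then $M^q=0$ for $q\ne c$. By (d), the $\D_Y$-module $M^c$ has no nonzero subquotient supported in $\Sing\,X$, so it is the intersection cohomology module of $X$. By duality $\Q_X[d]$ is the intersection complex, which means that $X$ is a $\Q$-homology manifold. Let $\rho:\widetilde X\to X$ be a desingularization. The lowest Hodge piece of the intersection cohomology module is $\rho_*\omega_{\widetilde X}$, see \cite{Sa3}. So
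$$\rho_*\omega_{\widetilde X}=\omega_Y\otimes F_0M^c=\omega_Y\otimes E_0M^c=\omega_X.$$
For Cohen-Macaulay $X$, this is Kempf's criterion for rational singularities.
\msn
{\bf Remark~2.4.} For a generic determinantal variety of non-square matrices, $M^c$ is the intersection cohomology module, and its characteristic variety is irreducible, see \cite{Pe}, \cite{Ra}. So $F=E$ on $M^c$, and the disagreement found in \cite{KPR} takes place on the $M^q$ with $q>c$. By Theorem~1 the two filtrations differ on every nonzero module of this kind, for any $X$.

\sect{3. Proofs of Theorems~2--3}
We first verify the condition of Corollary~1 by means of suitable test functions. We then calculate $E_k/F_k$ for isolated quotient singularities.
\msn
{\bf 3.1.~Test functions.} By Theorem~1 and (1.2.1),
$$p(X)=\infty\iff\SSp(\Q_X)=T^*_XY.
\leqno(3.1.1)$$
The following standard consequence of the index formula lets us replace the general linear form in (4) with a more convenient function.
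\msn
{\bf Lemma~3.1.} {\it Let $g$ be a holomorphic function on $Y$ near $x\in X$ with $g(x)=0$. Assume that $\ddd g(y)\notin\SSp(\Q_X)$ for $y\ne x$, and that the Milnor fiber of $g|_X$ at $x$ is $\Q$-acyclic. Then $T^*_xY\not\subset\SSp(\Q_X)$.}
\msn
{\it Proof.} The vanishing cycle complex $\varphi_g\Q_X$ is zero outside $x$ by the first hypothesis, and at $x$ by the second. Since $\varphi_g[-1]$ is $t$-exact, we get $\varphi_g{\mathcal P}=0$ for each perverse cohomology sheaf $\mathcal P$ of $\Q_X$. By the index formula \cite{Gi}, \cite{Sab}, the total dimension of $(\varphi_g{\mathcal P})_x$ is the intersection number at $\ddd g(x)$ of the graph of $\ddd g$ with the characteristic cycle of $\mathcal P$. This cycle is effective and $T^*_xY$ meets the graph. So $T^*_xY$ has multiplicity zero in it, and the lemma follows.
\sk
The first hypothesis of Lemma~3.1 holds in the following two situations.
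\skn
(A) Outside $x$, the variety $X$ is smooth and $g|_X$ is a submersion.
\skn
(B) We have $X=W/G$ for a vector space $W$ and a finite group $G\subset{\rm GL}(W)$, the point $x$ is the image of $0$, and the pullback of $g$ to $W$ has no critical point other than $0$.
\skn
For (A) this is clear. For (B), note that $\Q_X$ is a direct summand of $\pi_*\Q_W$, where $\pi:W\to Y$ is the induced finite map. Every covector in $\SSp(\pi_*\Q_W)$ pulls back to zero at some point of $W$, see \cite[Prop.\,5.4.4]{KS}. In situation (B), the rational cohomology of the Milnor fiber of $g|_X$ is the $G$-invariant part of that of the Milnor fiber of $\pi^*g$.
\msn
{\bf 3.2.~Proof of Theorem~2}\,(i). Set $X=\Sym^mV$ and $s=\dim V$. Near a cycle with multiplicities $m_1,\dots,m_l$, we have an analytic isomorphism
$$X\cong\C^{sl}\times W/G,\qquad G=\textstyle\prod_i{\mathfrak S}_{m_i},\qquad W=\C^s\otimes\bigoplus_i\C^{m_i-1},
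\leqno(3.2.1)$$
where $\C^{m_i-1}$ is the standard representation of ${\mathfrak S}_{m_i}$. Note that $W^G=0$.
\sk
Let $s$ be odd. Suppose that $\SSp(\Q_X)$ contains the conormal variety of an irreducible subvariety $Z\subsetneq X$. Apply (3.2.1) at a general point of $Z$, and use a product embedding $\C^{sl}\times W/G\subset\C^{sl}\times Y'$. The components of $\SSp(\Q_X)$ are then products, so locally $Z=\C^{sl}\times Z'$. The multiplicities $m_i$ are constant on $Z$ near a general point. Hence $Z'=\{0\}$, $G\ne1$, and
$$T^*_0Y'\subset\SSp(\Q_{W/G}).
\leqno(3.2.2)$$
On the other hand, $G$ acts on $W$ by real orthogonal matrices, so it preserves the sum of squares $g$. The Milnor fiber of $g$ on $W$ retracts equivariantly onto a real sphere, and $G$ acts on its reduced cohomology by the determinant. A transposition has determinant $(-1)^s=-1$, so there are no nonzero invariants. Lemma~3.1 now contradicts (3.2.2). Thus $p(X)=\infty$ by (3.1.1).
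\sk
Let $s$ be even. Along the locus where exactly two points coincide, the transversal singularity is $\C^s/\{\pm1\}$. A general linear form on it is a nondegenerate quadratic form on $\C^s$. The complex link is therefore homotopy equivalent to ${\mathbb{RP}}^{s-1}$, which is not $\Q$-acyclic. So $p(X)<\infty$.
\msn
{\bf 3.3.~Proof of Theorem~2}\,(ii). Let $X=\C^d/G$, where $d\ges2$ and $G\ne1$ acts freely outside $0$. Let $g$ be an invariant function with an isolated critical point at $0$ and Milnor number $\mu$. The Milnor fiber of $g$ on $X$ has reduced rational cohomology only in degree $d-1$, and its Euler characteristic is $(1+(-1)^{d-1}\mu)/|G|$. So it is $\Q$-acyclic if and only if
$$1+(-1)^{d-1}\mu=|G|.
\leqno(3.3.1)$$
This is impossible if $d$ is even. Applying it to a general linear form on $X$, we get $p(X)<\infty$ in that case.
\sk
Let $d$ be odd, and $a\ges2$. The polynomial
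$$g=w_1^aw_2+w_2^aw_3+\cdots+w_d^aw_1$$
defines a smooth projective hypersurface (the Klein hypersurface) of degree $a+1$, so $\mu=a^d$. It is invariant under the cyclic group $G$ of order $a^d+1$ acting on $w_i$ with weight $(-a)^{i-1}$. These weights are prime to $|G|$, so the action is free outside $0$, and (3.3.1) holds. Lemma~3.1 and (3.1.1) give $p(X)=\infty$.
\msn
{\bf Remark~3.3.} The function $g=w_1w_2+w_3^r$ shows in the same way that $p(X)=\infty$ for the terminal quotient singularities $\frac1r(1,-1,b)$ with $b$ prime to $r$. In dimension 3 these functions, and the Euler characteristic argument above, are Wahl's construction of smoothings with Milnor number zero \cite{Wa}.
\msn
{\bf 3.4.~Proof of Theorem~2}\,(iii). Let $X$ be normal with $p(X)=\infty$. We may assume that $Y$ is an affine space. Suppose that $\Sing\,X$ contains a stratum $S$ of dimension $d-2$. A general affine subspace $N$ of codimension $d-2$ meets $S$ transversally at some point $x$, and $X\cap N$ is a normal surface by Bertini's theorem. A general hyperplane section $\Gamma$ of this surface through $x$ is a reduced curve, and $\Lc_S$ is the Milnor fiber of a smoothing of $(\Gamma,x)$. By \cite{BG},
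$$b_1(\Lc_S)=2\delta_\Gamma-r_\Gamma+1\ges\delta_\Gamma,$$
where $\delta_\Gamma$ is the delta invariant and $r_\Gamma$ is the number of branches. So $\Gamma$ is smooth at $x$ by Corollary~1. As $\Gamma$ is defined in $X$ by $d-1$ equations, $X$ is also smooth at $x$. This is a contradiction.
\sk
Now let $X$ be a normal Cohen-Macaulay threefold. If $p(X)=\infty$, each singular point $x$ is isolated by the above. A general hyperplane section through $x$ is Cohen-Macaulay with an isolated singularity, hence normal. The corresponding linear form is a smoothing of it with Milnor fiber $\Lc_{\{x\}}$, which is $\Q$-acyclic. Conversely, the total space of a rational homology disk smoothing is as in 3.1\,(A). It has $p(X)=\infty$ by Lemma~3.1 and (3.1.1).
\sk
Finally, any smoothing of a normal surface singularity has Milnor number at least $2p_g$, see \cite{St}. So the above hyperplane section has a rational singularity. If $X$ is Gorenstein, it is a rational double point. All smoothings of such a point have positive Milnor number, so $X$ cannot have a singular point. Theorem~2 is proved.
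\msn
{\bf Remark~3.4a.} Normality cannot be dropped from (iii). Let $X\subset\C^4$ be the image of $(v,w)\mapsto(v,vw,w^2,w^3)$. This map is finite, injective, and immersive outside $0$. Lemma~3.1 applies to the first coordinate, so $p(X)=\infty$. This surface is not seminormal, hence not Du~Bois.
\msn
{\bf Remark~3.4b.} We do not know whether there is a singular Gorenstein variety of dimension at least 4 satisfying the condition of Corollary~1.
\msn
{\bf 3.5.~A Koszul complex for isolated quotient singularities.} Let $W=\C^d$ with $d\ges2$, and let $G\subset{\rm GL}(W)$ be a finite group acting freely outside $0$. Choose homogeneous generators $u_1,\dots,u_n$ of the invariant ring. They define a finite map $\pi:W\to Y=\C^n$ with image $X=W/G$. Introduce variables $\xi_1,\dots,\xi_n$, and set
$$L:=\textstyle\sum_a\xi_au_a,\qquad\nabla:=\ddd+\ddd L\wedge,\qquad H:=H^d_{\{0\}}(\OO_W),$$
where $\ddd$ is the differential along $W$. The space $H$ has a basis consisting of the Laurent monomials with all exponents negative. In the rest of the paper, {\it degree} means the degree in the $\xi_a$ unless otherwise stated.
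\sk
Since $X$ is a $\Q$-homology manifold, $M^q=0$ for $q\ne c$, and $M:=M^c$ is the intersection cohomology module.
\msn
{\bf Proposition~3.5.} {\it Let $k\ges0$ and $j:=k-d+1$. Then $F_kM\subset E_kM$, and $E_kM/F_kM$ is isomorphic to the vector space of those $\Lambda\in H^G[\xi]$ such that}
$$\hbox{\it$\Lambda$ has no terms of degree $<j$, and $\nabla\Lambda$ has no terms of degree $>j$.}
\leqno(3.5.1)$$
\msn
{\it Proof.} The module $M$ has no nonzero section supported at $0$. By (1.1.1) and (1.3.1), $E_kM$ thus consists of the sections which lie in $F_kM$ outside $0$. So $F_kM\subset E_kM$, and
$$E_kM/F_kM=H^0_{\{0\}}(M/F_kM).
\leqno(3.5.2)$$
\sk
Identify left and right $\D_Y$-modules by the standard volume form. Up to a Tate twist, the Hodge module $M$ is the $G$-invariant part of the direct image by $\pi$ of the constant Hodge module. By \cite{Sa1}, the underlying filtered direct image is calculated by the relative de Rham complex $\Omega_W^\bullet\otimes\pi^*\D_Y$. Writing $\xi_a$ for the coordinate vector fields on $Y$, this is the complex
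$$C^\bullet=\bigl(\Omega_W^\bullet[\xi],\nabla\bigr),\qquad F_kC^i=\Omega_W^i[\xi]_{\les k-d+i}\quad(i\in[0,d]).$$
The indexing of $F$ agrees with (1.1.1), since the filtration on $C^d$ begins at $k=0$.
\sk
The complex $\Gr^FC^\bullet$ is the Koszul complex of the $d$ partial derivatives of $L$ along $W$. Their common zero set in $W\times\C^n$ has dimension $n$, because $\pi$ is immersive outside $0$. So this complex has cohomology only in the last position. It follows that
$$\bigl(\pi_*(C^\bullet/F_kC^\bullet)\bigr)^G\longrightarrow(M/F_kM)[-d]$$
is a quasi-isomorphism.
\sk
Apply local cohomology at $0$. The terms $C^i/F_kC^i$ are free $\OO_W$-modules, so $H^l_{\{0\}}$ vanishes on them for $l\ne d$. Hence the right-hand side of (3.5.2) is the $G$-invariant part of the kernel of
$$\nabla:H^d_{\{0\}}(C^0/F_kC^0)\longrightarrow H^d_{\{0\}}(C^1/F_kC^1).$$
The source is $H[\xi]$ modulo the terms of degree $<j$, and the target is $(H\otimes\Omega^1_W)[\xi]$ modulo the terms of degree $\les j$. This gives (3.5.1).
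\msn
{\bf 3.6.~Proof of Theorem~3.} Let $x_1,x_2,x_3,z$ be the coordinates of $W=\C^4$, with weights $1,1,1,-1$ for $G=\mu_r$. The invariant ring is generated by the $x_iz$, the monomials of degree $r$ in $x$, and $z^r$. Write
$$L=L_0+L_1,\qquad L_0=z\,(\xi_1x_1+\xi_2x_2+\xi_3x_3),$$
where $L_1$ involves the other generators. We denote the variables attached to them by $\xi'$. Here $j=k-3$. By Proposition~3.5, it is enough to show that (3.5.1) has a nonzero solution for $j=r-2$, and none for $j<r-2$.
\sk
The kernel of $z$ on $H$ has the basis $x_1^{-a_1-1}x_2^{-a_2-1}x_3^{-a_3-1}z^{-1}$ with $a\in\Z_{\ges0}^3$. We identify this kernel with $\C[t_1,t_2,t_3]$ by sending the above monomial to $t^a/a!$. Then $x_i$ acts as $\dd_{t_i}$. The vector field
$$\eta:=x_1\dd_{x_1}+x_2\dd_{x_2}+x_3\dd_{x_3}-z\dd_z$$
satisfies
$$\eta(L_0)=0,\qquad\eta(t^a)=-(|a|+2)\,t^a,
\leqno(3.6.1)$$
and $t^a$ is $G$-invariant if and only if $r$ divides $|a|+2$.
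\sk
For the existence, set
$$\Lambda:=(\xi_1t_2-\xi_2t_1)^{r-2}.$$
This is $G$-invariant and has degree $r-2$. It is killed by $z$, by $\sum_{i=1}^3\xi_ix_i$, and by every monomial of degree $r-1$ in $x$. So it is killed by all the partial derivatives of $L$ along $W$. Thus $\nabla\Lambda=\ddd\Lambda$ has degree $r-2$, and (3.5.1) holds for $j=r-2$.
\sk
Conversely, let $\Lambda\ne0$ satisfy (3.5.1) for some $j$. Among the monomials in $\xi'$ which occur in $\Lambda$, choose one of minimal degree $s$. Let $\Lambda'\in H^G[\xi_1,\xi_2,\xi_3]$ be its coefficient. Every term of $\Lambda\,\ddd L_1$ has degree greater than $s$ in $\xi'$. So the coefficient of the chosen monomial in $\nabla\Lambda$ is
$$\ddd\Lambda'+\Lambda'\,\ddd L_0,
\leqno(3.6.2)$$
and this has no terms of degree $>j-s$. Let $\lambda\ne0$ be the homogeneous part of $\Lambda'$ of highest degree $h$. We have $h\ges j-s$ by (3.5.1). The part of (3.6.2) of degree $h+1$ therefore gives $\lambda\,\ddd L_0=0$, that is,
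$$z\lambda=0,\qquad(\xi_1x_1+\xi_2x_2+\xi_3x_3)\lambda=0.
\leqno(3.6.3)$$
In particular $\lambda$ is a polynomial in $t$ and $\xi_1,\xi_2,\xi_3$, and $\eta\lambda\ne0$ by (3.6.1). Contracting (3.6.2) with $\eta$, we see that $\eta\Lambda'$ has no terms of degree $>j-s$. Hence
$$h\les j-s\les j.
\leqno(3.6.4)$$
\sk
Take a nonzero component of $\lambda$ which is homogeneous in $t$, say of $t$-degree $h'$. Its $G$-invariance implies that $h'\ges r-2$. By (3.6.3) it is killed by $\sum_{i=1}^3\xi_i\dd_{t_i}$. This operator and $\sum_{i=1}^3t_i\dd_{\xi_i}$ generate an action of $\mathfrak{sl}_2$ on the finite-dimensional space of polynomials of total degree $h+h'$ in these six variables. Our component is a highest weight vector of weight $h-h'$, so $h\ges h'$. Together with (3.6.4), this gives $j\ges r-2$.
\sk
We conclude that $F_kM=E_kM$ for $k\les r$, while $F_{r+1}M\ne E_{r+1}M$. This proves Theorem~3.

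\end{document}
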